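# The Query Complexity of Approximately Counting Every Induced Motif

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sublinear-time motif counting is studied in two models. The *standard model* has degree, neighbor and pair queries, and the *augmented model* adds uniform edge samples. Matching upper and lower bounds have been known only for special motifs, such as cliques, stars and odd cycles.

We determine the query complexity of approximately counting induced copies for **every** connected motif on at least three vertices, in both models. The answer is an explicit function of the numbers of vertices, edges and copies, and it is tight up to polylogarithmic factors. The edge-cover bound $m^{\rho}/t$ of Assadi, Kapralov and Khanna turns out to be optimal except on an explicit family of motifs, for which we give faster, optimal algorithms. Our algorithms also count non-induced copies. They therefore extend the standard-model query bound of Eden, Levi, Ron and Rubinfeld from Hamiltonian motifs to all connected motifs.

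## 1 Introduction

Fix a connected graph $F$ on $k\ge3$ vertices, called the *motif*. We want to estimate the number $n_F$ of induced copies of $F$ (also known as graphlets) in a large graph $G$, while reading as little of $G$ as possible. The algorithm is given the number of vertices $n$ and an upper bound $m$ on the sum of the degrees, where $n\le m\le n^2$.

In the *standard model* one may ask for the degree of a vertex, for its $i$th neighbor, or whether two vertices are adjacent. In the *augmented model* one may also draw uniform edges, and the exact number of edges is known. We write $O^*(\cdot)$ to hide factors polynomial in $\log n$ and $1/\epsilon$. All constants may depend on $F$.

Most earlier work counts copies that need not be induced. Let $t$ be their number. In the standard model, tight bounds are known for stars [GRS11] and cliques [ELRS17, ERS20]. In the augmented model, $O^*(m^{\rho}/t)$ queries suffice for any motif with fractional edge-cover number $\rho$ [AKK19, FGP20]. This is optimal for cliques and odd cycles, but not for stars [ABG+18]. Eden, Levi, Ron and Rubinfeld [ELRR25] called the difference in generality between the two models the *scope gap*. They closed it for Hamiltonian motifs, with the bound $O^*(n/t^{1/k}+m^{k/2}/t)$. These results are steps toward one question:

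*Given a motif, how many queries does it take to count it, and how much of this cost is due to the absence of edge samples?*

We answer both parts for induced copies. The answer depends on five integers $\delta,\sigma,j,r,s$ attached to $F$.

**The parameters of a motif.** For an independent set $W$ of $F$, possibly empty, let $f(W)=|W|-|N(W)|$. Call $W$ *open* if $F-W-N(W)$ has an edge.

- Let $\delta$ be the maximum of $f$, and let $\delta-\sigma$ be its maximum over open sets.
- Let $j$ be the least order of a component with an edge in $F-W-N(W)$, over all open $W$ with $f(W)=\delta-\sigma$.

There is a unique minimal set $I$ with $f(I)=\delta$ (Lemma 1). We call its vertices *leaves*, whatever their degrees, and we call the vertices of $B=N(I)$ *hubs*. For $S\subseteq B$, put $S'=N(S)\cap I$ and $\operatorname{sur}(S)=|S'|-|S|$. The motif is *lopsided* if $V(F)=I\cup B$. For lopsided $F$:

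- A *leaf class* is a maximal set of leaves with the same neighborhood, and $r$ is the least size of a leaf class.
- Let $s_1=\min_{|S|=1}\operatorname{sur}(S)$, $s_2=\min_{|S|\ge2}\operatorname{sur}(S)$ and $s=\min\{2s_1,s_2\}$. For a star, $s_2=\infty$.

Now put
$$d=\frac mn,\qquad L=\frac n{\sqrt m},\qquad M=m^{k/2}L^{\delta},\qquad M'=\frac M{L^\sigma},\qquad X=\frac Mt .$$
The largest possible number of copies is $\Theta(M)$ [Alo81, JOR04]. For $1\le t\le M$, let $Q_{\rm aug}(t)=\min\{m,X\}$ if $F$ is not lopsided. If $F$ is lopsided, let
$$Q_{\rm aug}(t)=\min\Big\{m,\;X,\;\max\Big\{(Xd^{\,r-1})^{1/r},\;\frac X{L^{r-1}},\;(Xd^{\,s})^{2/(s+2)}\Big\}\Big\},$$
where the last term is omitted for stars. Finally, let
$$Q_{\rm std}(t)=\min\{m,\;Q_{\rm aug}(t)+Q_{\rm ov}(t)\},\qquad 
Q_{\rm ov}(t)=\begin{cases}L\,(M'/t)^{1/j}&\text{if }t\le M',\\ X^{1/\sigma}&\text{if }t>M'.\end{cases}$$

**Theorem 1.** *Let $F$ be any connected motif on $k\ge3$ vertices, and let $n\le m\le n^2$. Write $Q(t)$ for $Q_{\rm std}(t)$ in the standard model and for $Q_{\rm aug}(t)$ in the augmented model.*

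1. *Given $1\le t\le M$ and $\epsilon\in(0,1/2)$, one can estimate $n_F$ to within $\epsilon\max\{n_F,t\}$, with probability at least $2/3$, using $O^*(Q(t))$ queries.*
2. *There is a constant $c_F>0$ such that for every $1\le t\le c_FM$, distinguishing $n_F=0$ from $n_F\ge t$ with probability $2/3$ requires $\Omega(Q(t))$ queries.*

The algorithm can dispense with $t$. It then returns a $(1\pm\epsilon)$-approximation, and its cost is given by the formula at $t=\Theta(n_F)$. The table shows some special cases, with the cap at $m$ omitted.

| Motif | $Q_{\rm aug}$ | Overhead $Q_{\rm ov}$ |
|---|---|---|
| Any Hamiltonian motif | $m^{k/2}/t$ | $n/t^{1/k}$ |
| Path on four vertices | $m^2/t$ | $n\sqrt{m/t}$ |
| Star $K_{1,r}$ | $\min\{mn^{r-1}/t,\ m/t^{1/r}+m^{(r+1)/2}/t\}$ | $\min\{n(m/t)^{1/(r-1)},\ n/t^{1/k}\}$ |
| $K_{a,b}$ with $2\le a<b$ | $\min\{m^an^{b-a}/t,\ (m^b/t)^{2/(b-a+2)}\}$ | $\min\{n(m^a/t)^{1/(b-a)},\ n/t^{1/k}\}$ |

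**Optimality of earlier bounds.** By the first row, the bound of [ELRR25] is the right one for induced copies of every Hamiltonian motif. When $n=m$ we have $M=m^\rho$. So the bound $\min\{m,m^\rho/t\}$ is optimal for induced copies, for all $t$, unless $F$ is lopsided with $r\ge2$. Every such motif admits a polynomial improvement. For example, for $F=K_{2,3}$ and $t=m^2$, the edge-cover bound is linear, while the true complexity in both models is $m^{2/3}$ up to polylogarithmic factors.

**Copies that need not be induced.** Our algorithms do not rely on the copies being induced.

**Theorem 2.** *Part 1 of Theorem 1 also holds when $n_F$ counts all copies of $F$, induced or not.*

Thus $O^*(m^\rho/t+Q_{\rm ov})$ standard queries suffice for every connected motif. Our lower bounds are proved only for induced copies. Also, the results concern queries: one step of the algorithm takes time polynomial in the number of queries.

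### 1.1 The algorithms

We follow [ELRR25] in using *attempted samplers*, which return each copy with a known small probability and otherwise fail. We group the copies by the degrees of their vertices. Within a group, the inverse sampling probability is a product of vertex weights that is at most $M$. Two further ideas are needed.

First, the standard model offers no cheap way to sample an edge between two low-degree vertices. We draw such edges from a pool that is built once, and that favors vertices with many high-degree neighbors. The variance caused by the pool is the source of the overhead.

Second, the attempted sampler is wasteful for lopsided motifs. If the candidates for the hubs are few, we learn all adjacencies among them and estimate their common neighborhoods together. Large neighborhoods need no further queries. In a small neighborhood a hit is rare, so after one hit we can afford to search for the rest of the leaf class.

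### 1.2 The lower bounds

We start from a blow-up of $F$ with one defect, and repair a small random piece of the defect. The difficulty is that the defective blow-up must have no induced copy of $F$, although $F$ could embed in it in unintended ways. Each small part may be either a clique or an independent set. We show that for every motif, some choice of the defect and of the parts excludes all embeddings.

### 1.3 Related work

Assadi, Kapralov and Khanna [AKK19] prove a matching lower bound for an edge-colored version of the problem, in which the colors rule out unintended embeddings. Biswas, Eden and Rubinfeld [BER21] refine the edge-cover bound using a decomposition of the motif. For each decomposition with an odd cycle, they prove tightness for some motif that has it. Induced counts have also been studied under non-adaptive sampling [KW18] and for random graphs [MRS25].

Several of our tools come from earlier work. Lemma 3 is from [ERS20, EMR21, ELRR25]. Splitting vertices by degree goes back to [AYZ97], and the exponent $1/r$ is familiar from star counting [GRS11, ABG+18, BER21]. Maximizers of $f$ are the *critical independent sets* of [Zha90], and Lemma 1(a) is due to Levit and Mandrescu [LM11]. Degree-preserving switches appear in [GRS11, ELRS17, ER18]. Blow-ups with clique and independent parts are standard in the study of hereditary properties [AS08].

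### 1.4 Organization

Section 2 proves the facts about $F$ that we need. Section 3 presents the algorithms, and Section 4 the lower bounds.

## 2 Preliminaries

An *embedding* is an injective map from $V(F)$ that preserves adjacency and non-adjacency. Let $e_F=|\mathrm{Aut}(F)|\,n_F$ be the number of embeddings in $G$. A graph with no embedding is *$F$-free*.

Two vertices are *false twins* if they have the same neighborhood, and *true twins* if they have the same closed neighborhood. No vertex has twins of both kinds.

Fix an inclusion-minimal independent set $I$ with $f(I)=\delta$. Let $B=N(I)$ and $R=V(F)\setminus(I\cup B)$.

**Lemma 1 (Structure of a motif).**

- *(a) Every nonempty $S\subseteq B$ has $\operatorname{sur}(S)\ge1$. Every independent set $W$ with $f(W)=\delta$ contains $I$.*
- *(b) $F[R]$ has no isolated vertex, no leaf has a true twin, and each twin class lies within one of $I,B,R$.*
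- *(c) If $F$ is not lopsided, then $\sigma=0$. Otherwise $\sigma=\min\{s_1,s_2\}<j$, and $N(I\setminus S')=B\setminus S$ whenever $\operatorname{sur}(S)=\sigma$.*

**Proof.** (a) If $\operatorname{sur}(S)\le0$, then $I\setminus S'$ contradicts the minimality of $I$.

Given an independent set $W$, let $S=B\setminus N(W)$, and consider the independent set $(W\setminus B)\cup I$. It has $|W|-|W\cap B|+|I\setminus W|$ vertices and at most $|N(W)|-|(W\cap B)'|+|S|$ neighbors. Since $S'\subseteq I\setminus W$, we get
$$\delta-f(W)\ \ge\ \operatorname{sur}(S)+\operatorname{sur}(W\cap B)+|I\setminus(W\cup S')|.\tag{1}$$
If $f(W)=\delta$, this forces $S=\emptyset$ and $I\subseteq W$.

(b) An isolated vertex of $F[R]$ could be added to $I$, increasing $f$. A true twin of a leaf would be a hub of surplus $0$. A false twin of a leaf has all its neighbors in $B$, so it lies in neither $B$ nor $R$. Twins outside $I$ have the same neighbors in $I$.

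(c) If $R\neq\emptyset$, then $I$ is open by (b). Now let $F$ be lopsided. Every edge contains a hub, so an open $W$ has $S\ne\emptyset$ in (1). Hence $\sigma\ge\min\{s_1,s_2\}$.

Conversely, let $S$ be a nonempty set of least surplus. Every hub outside $S$ has a leaf outside $S'$, since otherwise adding it to $S$ would lower the surplus. So $I\setminus S'$ has neighborhood $B\setminus S$, is open, and has value $\delta-\operatorname{sur}(S)$.

Finally, by (1), an open set of value $\delta-\sigma$ contains no hub. A component in the definition of $j$ therefore contains a hub together with all its leaves, so $j>s_1\ge\sigma$. ∎

For a weighting $x$ of $V(F)$, let $\Pi(x)=\prod_vx_v$. Call $x$ *feasible* if $0<x_v\le n$ for all $v$ and $x_ux_v\le m$ for all edges $uv$.

**Lemma 2 (Weightings).**

- *(a) Every feasible $x$ has $\Pi(x)\le M$.*
- *(b) Let $x$ be feasible and equal to $\sqrt m$ on a connected set $K$ with $|K|\ge2$. Then $\Pi(x)\le M'$. If also $|K|<j$ and $x\le\beta$ on $N(K)\setminus K$, where $d\le\beta\le\sqrt m$, then $\Pi(x)\le M'\beta/\sqrt m$.*
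- *(c) Let $F$ be lopsided. Give the hubs weights $x_a\ge d$, and give each leaf $v$ the weight $m/\max_{a\in N(v)}x_a$. Then*
$$\Pi(x)=M\exp\Big(-\int_d^\infty\operatorname{sur}(\{a\in B:x_a>\theta\})\,\frac{\mathrm d\theta}\theta\Big).$$

**Proof.** For $1<\theta\le L$, let $W_\theta=\{v:x_v\ge\theta\sqrt m\}$ and $Z_\theta=\{v:x_v\le\sqrt m/\theta\}$. Then $W_\theta$ is independent, $N(W_\theta)\subseteq Z_\theta$, and
$$\ln\frac{\Pi(x)}{m^{k/2}}\le\int_1^L\big(|W_\theta|-|Z_\theta|\big)\,\frac{\mathrm d\theta}\theta .$$
The integrand is at most $\delta$, which proves (a).

In (b), $K$ avoids $W_\theta\cup Z_\theta$. So $W_\theta$ is open, and the integrand is at most $\delta-\sigma$. Under the additional assumptions, equality at some $\theta\le\sqrt m/\beta$ would give $Z_\theta=N(W_\theta)$ and make $K$ a component of $F-W_\theta-N(W_\theta)$. This contradicts $|K|<j$, so the integrand is at most $\delta-\sigma-1$ on that range.

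For (c), let $S_\theta=\{a\in B:x_a>\theta\}$. Then $\ln(x_a/d)$ and $\ln(n/x_v)$ are the integrals of the indicators of $a\in S_\theta$ and of $v\in S_\theta'$, respectively. Also $M=n^{|I|}d^{|B|}$. ∎

If $x_1\ge x_2$ are the two largest hub weights in (c), then
$$\Pi(x)\le M(d/x_1)^\sigma\qquad\text{and}\qquad\Pi(x)\le M(d/x_2)^{s_2}(x_2/x_1)^{s_1}.\tag{2}$$
For a star, $\Pi(x)=M(d/x_1)^{r-1}$.

It is convenient to invert the formula for $Q_{\rm aug}$. Put $\Gamma\equiv1$ if $F$ is not lopsided. Otherwise put $\Gamma=\min\{\Gamma_1,\Gamma_2\}$, where
$$\Gamma_1(Q)=\max\Big\{1,\frac{\min\{Q,\sqrt m\}}d\Big\}^{r-1},\qquad\Gamma_2(Q)=\max\Big\{1,\frac{\sqrt Q}d\Big\}^{s},$$
and $\Gamma_2=\infty$ for stars. The function $\Gamma$ is nondecreasing, and $Q_{\rm aug}$ is the smaller of $m$ and the solution of $Q\,\Gamma(Q)=X$. For $Q\le m$ we have $\Gamma_1(Q)\le L^{r-1}\le L^{s_1}$ and, except for stars, $\Gamma_2(Q)\le L^{s_2}$. Hence
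$$\Gamma(Q)\le L^\sigma\ \text{ for }Q\le m,\qquad\text{and so}\qquad Q_{\rm aug}\ge\min\{m,M'/t\}.\tag{3}$$

## 3 Approximately counting any motif

### 3.1 The budget, and sampling vertices by degree

Let $\eta$ be a small constant multiple of $\epsilon$, and let $\Lambda=\mathrm{poly}(\log n,1/\epsilon)$ be fixed later. Until Section 3.4, the factors hidden by $O^*$ do not depend on $\Lambda$. We assume that $e_F\le4t$ and that the integer budget $Q<m$ satisfies two conditions.

- **(C1)** $M/(Q\,\Gamma(Q))\le t/\Lambda$. By (3), this implies $M'/Q\le t/\Lambda$.
- **(C2)** In the standard model: if $Q\ge L$, then $M'(L/Q)^j\le t/\Lambda$; and if $Q<L$, then $F$ is lopsided and $M/Q^\sigma\le t/\Lambda$.

Let $\gamma=n/Q$ in the standard model and $\gamma=0$ in the augmented model. A vertex of $G$ is *low* if its degree is at most $\gamma$. It is *heavy* if its degree exceeds $\sqrt m$, and *light* otherwise.

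For $D=n/2^i$, *degree class $D$* consists of the vertices with degree in $(D/2,D]$. It has at most $2m/D$ members. A *$D$-step* from a vertex of degree at most $D$ returns each neighbor with probability $1/D$, and otherwise fails.

**Lemma 3 (Degree sampler).** *Using $O^*(Q)$ queries, we can construct, with probability at least $0.98$, a sampler that makes $O(1)$ queries per call and returns each non-low vertex $w$ with probability $(1\pm\eta)\deg(w)/(100m)$.*

**Proof.** In the augmented model, take a random endpoint of a random edge and keep it with the appropriate probability.

In the standard model, draw $q=\Theta(Q\eta^{-2}\log n)$ uniform vertices. By Chernoff's bound, with high probability every non-low $w$ has $(1\pm\eta)q\deg(w)/n$ neighbors in this multiset. By Markov's inequality, the degrees in the multiset sum to at most $100qm/n$ with probability $0.99$. A call selects each edge leaving the multiset with probability $n/(100qm)$, and returns the other endpoint if it is not low. ∎

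We also use the following consequence of Chernoff's bound. If an experiment with success probability $p$ is repeated until it has succeeded $\Theta(\eta^{-2}\log n)$ times, then with high probability we make $O^*(1/p)$ trials and learn $p$ to within a factor $1\pm\eta$.

Call an embedding *anchored* if $F$ is lopsided and every hub is mapped to a vertex that is heavy and not low. We count anchored and unanchored embeddings separately, assuming that the construction in Lemma 3 has succeeded.

### 3.2 Counting unanchored embeddings

**Lemma 4.** *Using $O^*(\Lambda Q)$ queries, we can estimate the number of unanchored embeddings to within $O(\eta t)+O^*(t/\sqrt\Lambda)$, with probability at least $0.9$.*

**Proof.** Suppose first that $\gamma>\sqrt m$, that is, $Q<L$ in the standard model. Then $F$ is lopsided, and an unanchored embedding maps some hub to a low vertex. Fix the degree classes $D_a$ of the images of the hubs. Put $x_a=m/D_a$ and weight the leaves as in Lemma 2(c). There are $O(\Pi(x))$ embeddings with these classes, and some $x_a$ is at least $m/(2\gamma)=Qd/2$. By (2) and (C2), the total number of unanchored embeddings is $O^*(t/\Lambda)$, so we output $0$.

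From now on $\gamma\le\sqrt m$.

*Pools.* These are needed only in the standard model. For a low vertex $w$, let $\omega(w)$ be $d$ plus the number of heavy neighbors of $w$. Consider the experiment that succeeds outright with probability $d/(d+\deg w)$, and otherwise tests whether a random neighbor of $w$ is heavy. Repeating it gives an estimate $\tilde\omega(w)\in(1\pm\eta)\omega(w)$ at a cost of $O^*((d+\deg w)/\omega(w))$ queries. We fix the coins for each vertex in advance, and condition on these guarantees holding for all vertices.

We can sample each low $w$ with probability $(1\pm\eta)\omega(w)/(200m)$. With probability $1/2$, take a uniform vertex and keep it with probability $1/100$. Otherwise call the degree sampler, and if it returns a heavy vertex, take a uniform neighbor.

For each $u\in V(F)$, the *pool of $u$* is the multiset of low vertices obtained in $Q$ independent such trials. Computing $\tilde\omega$ on the pools takes $O^*(Q\sum_w(d+\deg w)/m)=O^*(Q)$ queries in expectation. Let $\xi_u(w)$ be the multiplicity of $w$ in the pool of $u$, divided by its expectation. Since $m/Q=\gamma d$,
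$$\mathbb E[\xi_u(w)^2]\le1+O\big(\gamma d/\omega(w)\big),\qquad\mathbb E[\xi_u(w)\xi_u(w')]\le1\quad(w\ne w').\tag{4}$$

To draw an edge from a pool, select each entry $w$ with probability $\deg(w)/(100kQ\,\tilde\omega(w))$ and take a uniform neighbor. By Markov's inequality, with probability $0.99$ these numbers sum to at most $1$ in every pool. Each edge leaving $w$ is then drawn with probability $(1\pm O(\eta))\xi_u(w)/m$ times a known constant.

*Types.* Given an embedding, call a vertex of $F$ heavy, light or low according to its image. A *light component* is a component of the subgraph of $F$ on the light vertices, and it is *low* if all its vertices are low. Each light component with at least two vertices gets a *root*. The root is its first non-low vertex, if there is one, and otherwise its first vertex whose image maximizes $\tilde\omega$.

The *type* of the embedding records the heavy, light and low vertices, the roots, and the degree class $D_u$ of each heavy $u$. There are $O^*(1)$ types. For a type $\tau$, define
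$$x_u=\begin{cases}m/D_u&\text{if $u$ is heavy},\\ \min_{a\in N(u)}D_a&\text{if $\{u\}$ is a light component},\\ \sqrt m&\text{otherwise.}\end{cases}$$
This weighting is feasible. For an unanchored type, $\Pi(x)\le M'$. If $F$ is not lopsided, this is Lemma 2(a). If $F$ is lopsided, then some hub is light and so has weight at least $\sqrt m$, and we apply (2).

> **Sample-Embedding**$(\tau)$
> 1. For each heavy $u$, call the degree sampler. If it returns a vertex $w$ of class $D_u$, keep it with probability $D_u/(2\deg w)$.
> 2. For each light component $\{u\}$, take an $x_u$-step from the image of a neighbor $a$ with $D_a=x_u$.
> 3. For each larger light component, draw an edge for the root and one of its neighbors in the component. If the component is low, use the pool of the root. Otherwise use the degree sampler followed by a uniform neighbor. Reach the remaining vertices by $\sqrt m$-steps along a spanning tree.
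> 4. If all steps succeed and give an embedding of type $\tau$, return it. Otherwise fail.

Let $\xi(\varphi)$ be the product of $\xi_u(\varphi(u))$ over the roots $u$ of low components. Given the pools, an embedding $\varphi$ of type $\tau$ is returned with probability $(1\pm O(\eta))\xi(\varphi)/\Pi(x)$ times a known constant.

We make $\lceil\Lambda\Pi(x)/t\rceil\le Q$ attempts and rescale the number of successes. Given the pools, the result has mean $(1\pm O(\eta))\Xi$ and variance $O(\Xi t/\Lambda)$. Here $\Xi=\sum_\varphi\xi(\varphi)$, summed over embeddings of type $\tau$.

In Step 4 we compute $\tilde\omega$ only after finding an embedding with the right degrees. This happens $O(\Lambda)$ times in expectation. Each time costs $O^*(1+\gamma/d)=O^*(1+L^2/Q)=O^*(Q)$ queries.

*The variance of $\Xi$.* The expectation of $\Xi$ is the number of embeddings of type $\tau$. By (4), $\operatorname{Var}\Xi\le\sum_\varphi\sum_{\mathcal K}V(\varphi,\mathcal K)$, where $\mathcal K$ ranges over the nonempty sets of rooted low components, and
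$$V(\varphi,\mathcal K)=\#\{\varphi'\text{ of type }\tau\text{ agreeing with }\varphi\text{ on the roots of }\mathcal K\}\cdot\prod_{K\in\mathcal K}O(\gamma d/\omega_K).$$
Here $\omega_K\ge d$ is the value of $\omega$ at the image of the root of $K$.

Fix $K_1\in\mathcal K$ and put $\beta=\min\{\omega_{K_1},\sqrt m\}$. Obtain $x'$ from $x$ by capping the weights on $N(K_1)\setminus K_1$ at $\beta$. Given its root, each $K\in\mathcal K$ has at most $\gamma^{|K|-1}$ placements. Every $a\in N(K_1)\setminus K_1$ is heavy, so by the choice of the root it then has $O(x'_a)$ placements. The remaining vertices are counted as in Sample-Embedding. Therefore
$$V(\varphi,\mathcal K)=O\Big(\frac d\beta\Big(\frac\gamma{\sqrt m}\Big)^{|K_1|}\Pi(x')\Big).$$

Recall that $\gamma/\sqrt m=L/Q\le1$, and apply Lemma 2(b). If $|K_1|\ge j$, the bound is $O(M'(L/Q)^j)$. Otherwise it is
$$O\Big(\frac d\beta\cdot\frac LQ\cdot\frac{M'\beta}{\sqrt m}\Big)=O(M'/Q).$$
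Both are $O(t/\Lambda)$, so $\operatorname{Var}\Xi=O(t^2/\Lambda)$. Summing over types, Chebyshev's inequality gives the error bound, and Markov's inequality gives the query bound. ∎

### 3.3 Counting anchored embeddings

**Lemma 5.** *Using $O^*(Q)$ queries, we can estimate the number of anchored embeddings to within $O(\eta t)+O^*(t/\sqrt\Lambda)$, with probability at least $0.9$.*

**Proof.** We treat each of the $O^*(1)$ choices of degree classes $(D_a)_{a\in B}$ separately. Let $V_a$ be the set of heavy non-low vertices of class $D_a$. Put $x_a=m/D_a$ and weight the leaves as in Lemma 2(c). The leaves of a class $C$ thus have weight $x_C=\min_{a\in N(C)}D_a$. A *step for $C$* is an $x_C$-step from the image of a hub attaining this minimum. Let $x_1\ge x_2$ be the two largest hub weights, with $x_2=1$ for a star.

*Case 1: $x_1x_2>Q$.* For a star, $\Pi(x)=M(d/x_1)^{r-1}\le M/\Gamma_1(Q)$. Otherwise (2) gives
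$$\Pi(x)\le M\big(d^2/(x_1x_2)\big)^{s/2}\le M/\Gamma_2(Q).$$
Sample the hubs as in Step 1 of Sample-Embedding, and sample each leaf by a step. By (C1), $Q$ attempts give an estimate with relative bias $O(\eta)$ and variance $O(t\,\Pi(x)/Q)=O(t^2/\Lambda)$.

*Case 2: $x_1x_2\le Q$.* With high probability, $O^*(x_1)$ calls to the degree sampler list all the sets $V_a$. We query all pairs in $V_a\times V_{a'}$ for $a\ne a'$, which takes $O(Q)$ queries. We then know which tuples $h\in\prod_aV_a$ are *valid*, meaning that they embed $F[B]$.

For a valid $h$ and a leaf class $C$, let $N_C(h)$ be the set of vertices outside $h(B)$ whose neighborhood in $h(B)$ is exactly $h(N(C))$. Let $\nu_C(h)=|N_C(h)|$ and $\psi=\min\{Q,\sqrt m\}$.

Sample each vertex of $G$ independently with probability $\min\{1,\Theta(\psi\log n/(\eta^2m))\}$, and read the adjacency lists of the sampled vertices. The expected cost is $O^*(\psi)$. With high probability, this gives estimates satisfying
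$$|\hat\nu_C(h)-\nu_C(h)|\le\eta\max\{\nu_C(h),\,m/\psi\}\qquad\text{for all }h\text{ and }C.$$
Call a valid $h$ *rich* if $\hat\nu_C(h)\ge m/(\eta\psi)$ for every $C$, and *poor* otherwise.

If $h$ is rich, every $N_C(h)$ has $\Omega(\sqrt m/\eta)$ vertices. Two leaves placed independently and uniformly in their sets are then equal or adjacent with probability $O(\eta)$. So $h$ extends to $(1\pm O(\eta))\prod_C\hat\nu_C(h)^{|C|}$ embeddings. We sum these products over all rich $h$, which needs no further queries.

For the poor tuples, we average $Q$ runs of the following procedure.

> **Estimate-Poor**
> 1. Choose $h\in\prod_aV_a$ uniformly. If $h$ is not poor, return $0$. Let $C$ be the first class with $\hat\nu_C(h)<m/(\eta\psi)$.
> 2. Take one step for $C$. If it misses $N_C(h)$, return $0$. Otherwise it places the first leaf of $C$.
> 3. Keep taking steps for $C$, to obtain $|C|-1$ further independent uniform members of $N_C(h)$ and an estimate $\tilde\nu\in(1\pm\eta)\nu_C(h)$.
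> 4. Place each leaf outside $C$ by one step.
> 5. If the result is an embedding, return $\prod_a|V_a|\cdot x_C\,\tilde\nu^{|C|-1}\prod_{C'\ne C}x_{C'}^{|C'|}$. Otherwise return $0$.

Step 3 costs $O^*(x_C/\nu_C(h))$ queries and is reached with probability $\nu_C(h)/x_C$. So a run costs $O^*(1)$ queries in expectation.

With high probability all the estimates $\tilde\nu$ are accurate. Up to a factor $1\pm O(\eta)$, we may therefore analyze the procedure with $\nu_C(h)$ in place of $\tilde\nu$. Its mean is then exactly the number of embeddings that extend poor tuples.

We have $\nu_C(h)\le\min\{x_C,\,2m/(\eta\psi)\}$, $x_C\ge m/x_1$ and $|C|\ge r$. So the returned value is $O^*(Y)$, where
$$Y=\Pi(x)\min\{1,x_1/\psi\}^{r-1}.$$
For a star, $Y=M(d/\max\{x_1,\psi\})^{r-1}\le M/\Gamma_1(Q)$. Otherwise, (2) and $s_1\ge r-1$ give
$$Y\le M(d/x_2)^s(x_2/\psi)^{r-1},\qquad\text{where }d\le x_2\le\sqrt Q\le\psi.$$
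The right side is monotone in $x_2$. It equals $M/\Gamma_1(Q)$ at $x_2=d$, and is at most $M/\Gamma_2(Q)$ at $x_2=\sqrt Q$. Thus $Y\le M/\Gamma(Q)$, and by (C1) the average of $Q$ runs has variance $O^*(t^2/\Lambda)$. Chebyshev's and Markov's inequalities finish the proof. ∎

### 3.4 The approximate counting algorithm

**Proof of Theorem 1, part 1.** Let $Q=\lceil\Lambda\,Q(t)\rceil$. If $Q\ge m$, read the whole graph. Otherwise (C1) holds because $\Gamma$ is nondecreasing.

Next we check (C2). If $t\le M'$, then $Q\ge\Lambda L(M'/t)^{1/j}$, which suffices. If $t>M'$, then $F$ is lopsided and $M'(L/Q)^\sigma=M/Q^\sigma\le t/\Lambda$. This suffices because $j>\sigma$. Both conditions remain true when $t$ is replaced by any $t'\ge t$.

Choose $\eta$ small enough and $\Lambda$ large enough. Then Lemmas 3–5, together with a median of $O(\log n)$ repetitions, estimate $e_F$ to within $\epsilon t'$ with high probability whenever $t'\ge t$ and $e_F\le4t'$.

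Run this procedure for $t'=2^it$ in decreasing order, starting above $n^k$. Stop when the estimate exceeds $3t'/2$, or when $t'=t$. If we do not stop, then $e_F\le2t'$, so the assumption holds in the next round. If we stop early, then $e_F\ge t'$. In either case the final error is at most $\epsilon\max\{e_F,t\}$. Divide the estimate by $|\mathrm{Aut}(F)|$. ∎

If $t$ is not given, use the budget $\lceil\Lambda\,Q(\min\{t',M\})\rceil$ in round $t'$. When $e_F\ge1$, the search stops at $t'=\Theta(e_F)$ with high probability.

**Proof of Theorem 2.** Let embeddings preserve only adjacency, and let $N_C(h)$ consist of all common neighbors of $h(N(C))$ outside $h(B)$. No other part of the argument changes. ∎

## 4 Matching lower bounds

### 4.1 Hard instances and switching

A *$(Q,T)$-instance* consists of a fixed $F$-free graph $G_0$ and a random graph $G$ on the same vertex set, with the following properties:

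- both graphs have $O(n)$ vertices and $O(m)$ edges;
- $G$ always has $\Omega(T)$ induced copies of $F$;
- each fixed degree, neighbor or pair query is answered differently in $G$ and $G_0$ with probability $O(1/Q)$.

The instance is *balanced* if $G$ always has as many edges as $G_0$. Whenever we replace one edge at a vertex by another, the new edge takes the same position in the adjacency list.

An instance forces $\Omega(Q)$ standard queries. To see this, fix the coins of the algorithm, run it on $G_0$, and take a union bound over its queries. A balanced instance also forces $\Omega(Q)$ augmented queries. Each edge of $G_0$ is missing from $G$ with probability $O(1/Q)$, so uniform edges of the two graphs can be coupled to differ with probability $O(1/Q)$.

Since $F$ is connected, a disjoint union of $F$-free graphs is $F$-free. To *flip* a pair is to change its adjacency.

**Lemma 6 (Switching).** *Let $H$ be an $F$-free graph with $O(n)$ vertices and $O(m)$ edges, and let $U,V$ be disjoint vertex sets. Assume one of the following.*

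1. *$U$ is complete to $V$. In this case put $U^+=V^+=\emptyset$.*
2. *There are no edges between $U$ and $V$, and there are further disjoint sets $U^+$ and $V^+$, complete to $U$ and to $V$ respectively, with $|U^+|=|V|$ and $|V^+|=|U|$.*

*Let $U_0\subseteq U$ and $V_0\subseteq V$ be uniform subsets of fixed sizes with $|U_0||V_0|=O(|U||V|/Q)$. If flipping $U_0\times V_0$ creates $\Omega(T)$ induced copies that avoid $U^+\cup V^+$, then there is a balanced $(Q,T)$-instance.*

**Proof.** Let $G_0$ consist of $H$ and a disjoint copy of it, in which $\bar w$ corresponds to $w$. Do the following for each $(u,v)\in U_0\times V_0$.

In case 1, replace $uv$ and $\bar u\bar v$ by $u\bar v$ and $\bar uv$.

In case 2, fix bijections $V\to U^+$ and $U\to V^+$ in advance, and let $y$ and $z$ be the images of $v$ and $u$. Replace $uy,\ vz,\ \bar u\bar y,\ \bar v\bar z$ by $uv,\ \bar u\bar v,\ y\bar z,\ \bar yz$.

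All degrees are preserved, and each query is affected by at most one pair $(u,v)$. Inside $H-U^+-V^+$, exactly the pairs in $U_0\times V_0$ are flipped. ∎

A *blow-up* is a graph divided into *parts*. Each part is a clique (*black*) or an independent set (*white*). Two parts are either completely *joined* or have no edges between them. Our parts represent vertices or twin classes of $F$, and are joined as in $F$ unless we say otherwise. A part "of size $x$" has $\Theta(x)$ vertices, with a constant large enough to hold the disjoint subsets that we choose in it.

We use two facts about an embedding of $F$ in a blow-up.

- Vertices in the same white part are false twins, and vertices in the same black part are true twins.
- If $V(F)$ is partitioned into sets of twins that occupy the parts bijectively, then the number of adjacent pairs of sets equals the number of joined pairs of parts. We call this the *edge count*.

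### 4.2 Hiding a pair of vertices

**Lemma 7.** *Let $u,v\notin I$ be distinct. In each of the following blow-ups, flipping the pair of parts of $u$ and $v$ gives an $F$-free graph.*

- *(a) Neither $u$ nor $v$ has a false twin, and there is one white part for each false-twin class. If $u$ and $v$ are true twins, we may also add a white part $Z$ joined only to their two parts.*
- *(b) No vertex of $R\cup\{u,v\}$ has a true twin. There is one white part for each false-twin class in $I$, and one black part for each true-twin class outside $I$.*

**Proof.** (a) Each part meets at most one false-twin class, so an embedding matches classes and parts bijectively. The edge count is then off by one.

If $u$ and $v$ are true twins, their parts merge into a single white part after the flip. With $Z$ added, there are again as many parts as classes. The class $\{v\}$ is adjacent to at least two classes, while $Z$ is joined to one part. So the edge count fails again.

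(b) Let $W$ be the set of vertices embedded in white parts. It is independent. The number of true-twin classes of $F$ exceeds the number of black parts by $|I|$, so $|W|\ge|I|$.

The set $N(W)$ lies in the parts of $B$, so it meets no more true-twin classes than $B$ does. All true-twin classes with more than one vertex lie in $B$. Hence $|N(W)|\le|B|$.

Since $f(W)\le\delta$, both inequalities are equalities, and Lemma 1(a) gives $W=I$. The classes now occupy the parts bijectively, and the edge count is off by one. ∎

**Lemma 8.** *Let $1\le Q\le m$ and $z=\max\{1,\sqrt Q/d\}$. There is a balanced $(Q,T)$-instance in each of the following cases.*

- *(a) $F$ is not lopsided, and $T=M/Q$.*
- *(b) $F$ is lopsided, $|B|\ge2$, and $T=M/(Qz^{s_2})$.*
- *(c) $F$ is lopsided, $|B|\ge2$, $2s_1<s_2$, $Q\le d\sqrt m$, and $T=M/(Qz^{2s_1})$.*

**Proof.** In each case we choose a pair $u,v$ and a feasible weighting $x$. The weighting is constant on twin classes, is at most $\sqrt m$ outside $I$, and satisfies $x_ux_v\ge Q$. We use $x$ for the part sizes in Lemma 7. We then apply Lemma 6 with $U$ and $V$ in the parts of $u$ and $v$, and with $|U_0||V_0|=\Theta(x_ux_v/Q)$. This creates $\Omega(\Pi(x)/Q)$ copies.

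(a) Use the weights $n,d,\sqrt m$ on $I,B,R$ respectively, so that $\Pi(x)=M$. If $R$ contains true twins $u,v$, use Lemma 7(a) and take $U^+,V^+$ in a part $Z$ of size $\sqrt m$. Otherwise take any $u,v\in R$, use Lemma 7(b), and take $U^+,V^+$ in the black parts of $u,v$.

In (b) and (c), the leaves are weighted as in Lemma 2(c), and unspecified hubs have weight $d$. The leaf parts have size at least $\sqrt m$, so they can supply $U^+$ and $V^+$.

(b) Let $S$ attain $s_2$. It is closed under taking twins, since adding a twin lowers the surplus. Give its hubs the weight $dz$, so that $\Pi(x)=M/z^{s_2}$. If $S$ contains true twins, apply Lemma 7(a) to them. Otherwise apply Lemma 7(b) to any two members of $S$.

(c) Let $u$ attain $s_1$. It has no twin, since a twin would give $s_2<s_1$. Give $u$ the weight $dz^2\le\sqrt m$, so that $\Pi(x)=M/z^{2s_1}$. Let $v$ be any other hub. It lacks at least one kind of twin, so one part of Lemma 7 applies. ∎

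### 4.3 Hiding leaves

In this subsection $F$ is lopsided and $s_2\ge r$. A *hub class* is a true-twin class of hubs. Suppose there are $b$ hub classes and $c$ leaf classes.

Fix a leaf class $C$ of size $r$. Let $p$ be the least size of a hub class. Among the hub classes of size $p$, let $A$ be one that is adjacent to the most other classes (of leaves or of hubs). Fix $a\in A$. The blow-up $H$ has the following parts:

- a white *leaf part* $P_{C'}$ for each leaf class $C'$;
- a black part for each hub class other than $A$;
- a part $P_u$ for each $u\in A$, which is white, except that $P_a$ is black if $p=1$ or if $a$ is adjacent to $C$;
- black parts $Y_1,\dots,Y_{r-1}$, each joined exactly to the parts that represent $N(C)$.

The pair $(P_a,P_C)$ is flipped.

**Lemma 9.** *$H$ is $F$-free.*

**Proof.** Suppose that $F$ embeds. We may enlarge the parts, and we may move a vertex into the part of one of its twins if the color matches the kind of twin. So we may assume the following. A leaf class that meets a white part lies entirely in that part, and a hub class that meets a black part lies entirely in that part.

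Call the remaining classes *stray*, and let $\ell$ be the number of leaves in stray classes. Then $\ell=0$ or $\ell\ge r$. Each stray leaf and each non-stray hub class needs its own black part.

One situation is impossible:

(†) *$P_a$ is black, no class is stray, and all leaves lie in leaf parts.*

Indeed, the leaf classes would fill the $c$ leaf parts. Every hub is adjacent to a leaf, so no hub would lie in any $Y_i$. The hub classes would then fill the other $b$ black parts, and the edge count would be off by one.

*Case 1: $p=1$.* The only white parts are the leaf parts, and no two of them are joined. So each stray hub class is a single vertex, and all its leaves are stray. Let $S$ be the set of these hubs. Counting black parts gives
$$|S'|\le\ell\le|S|+r-1.$$
Since $s_2\ge r$, we get $|S|\le1$. If $S=\emptyset$, then $\ell=0$ and we are in (†).

Suppose that $S=\{u\}$. Then $S'$ is a single class of size $r\ge2$, it is the only stray leaf class, and every black part is occupied. The vertex $u$ and the other $c-1$ leaf classes occupy all the leaf parts.

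A hub in $Y_1$ would have all its leaves in $S'$. Together with $u$, it would form a pair of surplus $r-2<s_2$. So $Y_1$ holds a leaf of $S'$.

Since there are only $r-1$ parts $Y_i$, another leaf of $S'$ lies in the part of a hub class. That part is not joined to $Y_1$, so it is joined to some leaf part other than $P_C$. The occupant of this leaf part distinguishes two twins, a contradiction.

In the remaining cases $p\ge2$, so no hub has a false twin. A stray hub class is a clique of size at least $2$ in white parts, so it meets some $P_u$ with $u\in A$. Two stray hub classes would therefore be adjacent, and would form a clique of size at least $2p$ in white parts. But the white parts have clique number at most $p+1$. So at most one hub class is stray.

*Case 2: $p\ge2$, and $a$ is not adjacent to $C$.* There are $b+r-2$ black parts, so $\ell\le r-1$, and hence $\ell=0$. No $Y_i$ is joined to a white part, so no $Y_i$ holds a hub. Therefore exactly one hub class $A^*$ is stray, and the others fill the remaining $b-1$ black parts.

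The vertices of $A^*$ and the leaf classes need distinct white parts, of which there are $p+c$. So $|A^*|=p$, and all white parts are filled. Write $\deg$ for the number of adjacent classes. The edge count on the occupied parts gives
$$(p-1)\deg A^*=(p-1)\deg A+1,$$
contrary to the choice of $A$.

*Case 3: $p\ge2$, and $a$ is adjacent to $C$.* Since $\operatorname{sur}(A)\ge r$, the class $A$ is adjacent to a second leaf class. So each white $P_u$ with $u\in A$ is joined to at least two leaf parts.

Suppose no hub class is stray. Then $\ell=0$. A leaf class in some $P_u$ would leave at most $c-2$ white parts for the other $c-1$ leaf classes. So we are in (†).

Suppose a hub class is stray. It must use all $p-1$ white parts $P_u$ and one leaf part. Its vertices are twins, so every other part that is joined to the parts $P_u$ but not to this leaf part is empty. This includes all the $Y_i$ and another leaf part. At most $c-2$ white parts remain for the leaf classes, so $\ell\ge2$. But only $b$ black parts are usable, and hubs occupy $b-1$ of them, a contradiction. ∎

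**Lemma 10.** *For every $1\le Q\le m$, there is a balanced $(Q,\,M/(Q\,\Gamma_1(Q)))$-instance.*

**Proof.** Give the leaf parts size $n$, the hub parts size $d$, and the parts $Y_i$ size $\sqrt m$.

*Case 1: the set of leaves of $a$ is not exactly $C$.* Apply Lemma 6 with $U\subseteq P_a$ and $V\subseteq P_C$, where
$$|U_0|=\Theta(\max\{1,d/Q\}),\qquad r\le|V_0|=\Theta(\min\{n,m/Q\}).$$

If $a$ is adjacent to $C$, we need the sets $U^+$ and $V^+$. Take $U^+$ in another leaf part joined to $P_a$, and take $V^+$ in the part of another hub adjacent to $C$. If there is no such hub, then $P_C$ is isolated in $H$, and we join it to a new white part $V^+$ of size $d$. The new component is complete bipartite. It is $F$-free, because $F$ then has a vertex of degree one and is not a star.

A copy can take all of $C$ from $V_0$. It can also take one leaf of $C$ from $V_0$ and one from each $Y_i$. So the number of copies is
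$$\Omega\Big(\frac MQ\Big(\frac{\max\{|V_0|,\sqrt m\}}n\Big)^{r-1}\Big)=\Omega\Big(\frac M{Q\,\Gamma_1(Q)}\Big).$$

In the remaining cases the leaves of $a$ are exactly $C$. Then $r\ge2$. Since $s_2\ge r$, every other hub has a leaf outside $C$, and in particular $p=1$.

*Case 2: $Q\ge\sqrt m$.* Delete $P_C$ and enlarge $P_a$ to size $\sqrt m$. Apply Lemma 6 to the two halves of $Y_1$, with $|U_0||V_0|=\Theta(m/Q)$. A copy takes two leaves of $C$ from a flipped pair, and one from each other $Y_i$. This gives $\Omega(M/(QL^{r-1}))$ copies.

*Case 3: $Q<\sqrt m$.* Let $\Delta=\lceil d\rceil$ and $g=k\lceil n/\Delta\rceil$. To form $G_0$, delete $P_a$ and all the $Y_i$ from $H$, and add $n$ isolated vertices. For each *block* $\beta\in[g]$, also add a separate clique on the vertices $\{y_{\beta,i},z_{\beta,i}:i\in\mathbb Z_\Delta\}$. Since $F$ is not complete, $G_0$ is $F$-free.

Choose $k\lceil\min\{n/\Delta,n/Q\}\rceil$ random blocks and $\alpha=\lceil\Delta/Q\rceil$ random indices $i\in\mathbb Z_\Delta$. For each chosen index $i$, choose a distinct random vertex $a_i$ among the added isolated vertices. Each pair $(\beta,i)$, and each added isolated vertex, is chosen with probability $O(1/Q)$. For each chosen pair $(\beta,i)$ and every $i'\in\mathbb Z_\Delta$, do the following.

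- If $N(C)=\{a\}$, replace the edge $y_{\beta,i}z_{\beta,i'}$ by $a_iz_{\beta,i'}$. The class $C$ will be represented by $z$-vertices from distinct chosen blocks.
- Otherwise, fix in advance distinct vertices $w_{\beta,i'}\in P_C$, and distinct vertices $u_{i'}$ in the part of another hub adjacent to $C$. Replace $w_{\beta,i'}u_{i+i'}$ and $y_{\beta,i}z_{\beta,i'}$ by $w_{\beta,i'}a_i$ and $u_{i+i'}z_{\beta,i'}$. The class $C$ will be represented by $w$-vertices from chosen blocks.

Finally, for each $a_i$ and each hub class adjacent to $a$, choose a distinct random *donor* in a leaf part, other than $P_C$, that is joined to the part of this hub class. Move the edges between the donor and that hub part to $a_i$.

The number of edges is unchanged. Each query is affected only if one of $O(1)$ specific pairs $(\beta,i)$, isolated vertices or donors is chosen. This has probability $O(1/Q)$. Counting the copies that map $a$ to some $a_i$ and avoid the donors and the vertices $u_{i'}$, we get
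$$\Omega\Big(M\cdot\frac\alpha d\cdot\Big(\frac{\min\{n,m/Q\}}n\Big)^r\Big)=\Omega\Big(\frac M{Q\,\Gamma_1(Q)}\Big).\qquad∎$$

### 4.4 Hiding a component in the standard model

**Lemma 11.** *If $Q=Q_{\rm ov}(t)\le n$, then there is a $(Q,t)$-instance.*

**Proof.** Let $\gamma=n/Q$. We choose an independent set $W$, a union $J$ of components of $F-W-N(W)$ that each have an edge, and a weighting $x$. The weights are $n$ on $W$ and $d$ on $N(W)$.

- If $t\le M'$, let $W$ and $J$ attain the definition of $j$. Give $J$ the weight $\gamma\le\sqrt m$, and give the remaining vertices the weight $\sqrt m$. Then $\Pi(x)=M'(L/Q)^j=t$.
- If $t>M'$, take $S$ with $\operatorname{sur}(S)=\sigma$. By Lemma 1(c), we may take $W=I\setminus S'$ and $J=S\cup S'$. Give $S'$ the weight $\gamma\ge\sqrt m$, and give $S$ the weight $m/\gamma$. Then $\Pi(x)=M/Q^\sigma=t$.

In both cases $x$ is feasible and is at most $\gamma$ on $J$.

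Let $G_0$ have a white part of size $x_v$ for each $v\notin J$, together with $\Theta(n)$ isolated vertices. A false twin of a vertex of $J$ has a neighbor in $J$ and none in $W$, so it lies in $J$. After merging the parts of false twins, the blow-up thus has fewer white parts than $F$ has false-twin classes. Hence $G_0$ is $F$-free.

To obtain $G$, build the missing parts, and the edges among them, on $O(\gamma)$ random isolated vertices. A new vertex may also need to be joined to the part of some $u\in N(W)$. In that case, choose a distinct random donor in the part of a neighbor of $u$ in $W$. Move the edges between the donor and the part of $u$ to the new vertex.

A query is affected only if its arguments, or its answer in $G_0$, include a chosen isolated vertex or a donor. This has probability $O(\gamma/n)=O(1/Q)$. There are $\Omega(\Pi(x))$ copies that avoid the donors. ∎

### 4.5 Completing the lower bound

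**Proof of Theorem 1, part 2.** We first claim that for every $1\le Q\le m$ there is a balanced $(Q,\,M/(Q\,\Gamma(Q)))$-instance. If $F$ is not lopsided, this is Lemma 8(a). Let $F$ be lopsided.

If $s_2<r$, then $s=s_2$. Also $\Gamma_2(Q)\le\Gamma_1(Q)$, because $\sqrt Q\le\min\{Q,\sqrt m\}$. So Lemma 8(b) applies.

If $s_2\ge r$, then Lemma 10 proves the claim unless $\Gamma_2(Q)<\Gamma_1(Q)$. In that event we have $Q\le d\sqrt m$, since otherwise $\Gamma_2(Q)\ge L^{s_1}\ge\Gamma_1(Q)$, or else we have $s=s_2$. When $s=s_2$ we use Lemma 8(b), and when $s=2s_1<s_2$ we use Lemma 8(c). This proves the claim.

At $Q=Q_{\rm aug}(t)$ we have $M/(Q\,\Gamma(Q))\ge t$. So $\Omega(Q_{\rm aug})$ queries are needed in both models.

If $Q_{\rm ov}\le n$, then Lemma 11 shows that $\Omega(Q_{\rm ov})$ standard queries are needed as well. If $Q_{\rm ov}>n\ge L^2$, then $t\le M'$ and $(M'/t)^{1/j}>L$. Hence $Q_{\rm ov}\le(M'/t)^{2/j}\le M'/t$, and (3) gives $Q_{\rm std}=O(Q_{\rm aug})$.

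Our instances have $O(n)$ vertices, $O(m)$ edges and $\Omega(t)$ copies. To meet the stated parameters exactly, build them for $n_0=\lfloor n/\kappa\rfloor$, $m_0=\min\{m/\kappa,n_0^2\}$ and $t_0=\kappa t$, where $\kappa$ is a large constant, and pad with isolated vertices. This is possible when $c_F$ is small enough, and it changes $Q_{\rm aug}$ and $Q_{\rm std}$ only by constant factors. ∎

## References

- [ABG+18] M. Aliakbarpour, A. S. Biswas, T. Gouleakis, J. Peebles, R. Rubinfeld, A. Yodpinyanee. Sublinear-time algorithms for counting star subgraphs via edge sampling. *Algorithmica*, 2018.
- [AKK19] S. Assadi, M. Kapralov, S. Khanna. A simple sublinear-time algorithm for counting arbitrary subgraphs via edge sampling. *ITCS*, 2019.
- [Alo81] N. Alon. On the number of subgraphs of prescribed type of graphs with a given number of edges. *Israel J. Math.*, 1981.
- [AS08] N. Alon, U. Stav. What is the furthest graph from a hereditary property? *Random Structures & Algorithms*, 2008.
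- [AYZ97] N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. *Algorithmica*, 1997.
- [BER21] A. S. Biswas, T. Eden, R. Rubinfeld. Towards a decomposition-optimal algorithm for counting and sampling arbitrary motifs in sublinear time. *RANDOM*, 2021.
- [ELRR25] T. Eden, R. Levi, D. Ron, R. Rubinfeld. Approximately counting and sampling Hamiltonian motifs in sublinear time. *STOC*, 2025.
- [ELRS17] T. Eden, A. Levi, D. Ron, C. Seshadhri. Approximately counting triangles in sublinear time. *SIAM J. Comput.*, 2017.
- [EMR21] T. Eden, S. Mossel, R. Rubinfeld. Sampling multiple edges efficiently. *RANDOM*, 2021.
- [ER18] T. Eden, W. Rosenbaum. Lower bounds for approximating graph parameters via communication complexity. *APPROX/RANDOM*, 2018.
- [ERS20] T. Eden, D. Ron, C. Seshadhri. On approximating the number of $k$-cliques in sublinear time. *SIAM J. Comput.*, 2020.
- [FGP20] H. Fichtenberger, M. Gao, P. Peng. Sampling arbitrary subgraphs exactly uniformly in sublinear time. *ICALP*, 2020.
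- [GRS11] M. Gonen, D. Ron, Y. Shavitt. Counting stars and other small subgraphs in sublinear-time. *SIAM J. Discrete Math.*, 2011.
- [JOR04] S. Janson, K. Oleszkiewicz, A. Ruciński. Upper tails for subgraph counts in random graphs. *Israel J. Math.*, 2004.
- [KW18] J. M. Klusowski, Y. Wu. Counting motifs with graph sampling. arXiv:1802.07773.
- [LM11] V. E. Levit, E. Mandrescu. Vertices belonging to all critical independent sets of a graph, arXiv:1102.0401; and Critical sets in bipartite graphs, arXiv:1102.1138.
- [MRS25] C. Marcussen, R. Rubinfeld, M. Sudan. Quality control in sublinear time: a case study via random graphs. arXiv:2508.16531.
- [Zha90] C.-Q. Zhang. Finding critical independent sets and critical vertex subsets are polynomial problems. *SIAM J. Discrete Math.*, 1990.
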